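\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}

\title{A Quantized Volume Gap for Fano Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen the quantized volume comparison of Lyu and Zhang. For a Fano
manifold $X\not\simeq\PP^n$ of dimension $n$, we prove the optimal bound
\[
 h^0(X,-mK_X)\leq h^0(Q^n,-mK_{Q^n})=(2m+1)\binom{mn+n-1}{n-1}
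\]
in two settings. If $X$ is $K$-semistable, it holds for all $m\geq m_0$, where
$m_0$ is an absolute constant, and equality characterizes the quadric $Q^n$ and
$\PP^1\times\PP^{n-1}$. If $X$ has Picard number one and $T_X$ is slope
semistable, it holds for every $m\geq1$, and equality characterizes $Q^n$.
\end{abstract}

\maketitle

\section{Introduction}

Among $K$-semistable complex Fano manifolds of dimension $n$, projective space
has the largest anticanonical volume, by a theorem of Fujita \cite{Fuj18}. Zhang
\cite{Zha} conjectured that it also has the largest anticanonical Hilbert
function. Lyu and Zhang \cite{LZ} proved this: if $T_X$ is slope semistable
with respect to $-K_X$, then
\begin{equation}\label{eq:LZ}
 h^0(X,-mK_X)\leq\binom{n+m(n+1)}{n}\qquad(m\geq1),
\end{equation}
with equality only for $\PP^n$. Their hypothesis follows from
$K$-semistability by \cite[Theorem~1.3]{Li21}.

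For volumes, the second largest value is also known. Li and Miao
\cite[Theorem~1.1]{LM} showed that a $K$-semistable Fano manifold
$X\not\simeq\PP^n$ satisfies
\begin{equation}\label{eq:LM}
 (-K_X)^n\leq2n^n,
\end{equation}
with equality only for the smooth quadric $Q^n$ and for $\PP^1\times\PP^{n-1}$.
This was extended to K\"ahler manifolds of positive Ricci curvature in
\cite{LMZ}. The two extremal manifolds have the same Hilbert function,
\[
 B_{n,m}:=(2m+1)\binom{mn+n-1}{n-1}.
\]
The best conceivable improvement of \eqref{eq:LZ} for $X\not\simeq\PP^n$ is
therefore
\begin{equation}\label{eq:gap}
 h^0(X,-mK_X)\leq B_{n,m}.
\end{equation}
As $n\to\infty$, the ratio of this bound to \eqref{eq:LZ} tends to
$(2m+1)m^m/(m+1)^{m+1}$, a number between $2/e$ and $3/4$.

\begin{theorem}\label{thm:K}
There is an absolute constant $m_0$ with the following property. Let
$X\not\simeq\PP^n$ be a $K$-semistable Fano manifold of any dimension $n$. Then
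\[
 h^0(X,-mK_X)\leq B_{n,m}\qquad\text{for all }m\geq m_0.
\]
Equality holds for one such $m$ if and only if $X\simeq Q^n$ or
$X\simeq\PP^1\times\PP^{n-1}$.
\end{theorem}

The content of the theorem is that $m_0$ does not depend on $n$. A threshold
depending on $n$ follows from \eqref{eq:LM} and boundedness, by the argument of
\cite[Theorem~1.1]{Zha}. That argument relies on the leading term of
Riemann--Roch, which for fixed $m$ and large $n$ is exponentially smaller than
$B_{n,m}$.

In Picard number one we obtain every level, under the weaker stability
hypothesis of \cite{LZ}.

\begin{theorem}\label{thm:rho}
Let $X\not\simeq\PP^n$ be a Fano manifold of dimension $n$ and Picard number one
whose tangent bundle is slope semistable. Then
\[
 h^0(X,-mK_X)\leq B_{n,m}\qquad\text{for all }m\geq1,
\]
and hence $(-K_X)^n\leq2n^n$. If equality holds for one $m\geq1$, or if
$(-K_X)^n=2n^n$, then $X\simeq Q^n$.
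\end{theorem}

Theorem~\ref{thm:rho} comes from an estimate that is valid for any Picard number
and any polarization. Theorem~\ref{thm:degree} gives \eqref{eq:gap}, strictly and
for all $m\geq1$, whenever $T_X$ is semistable and the variety of minimal
rational tangents has degree at least three. We do not prove \eqref{eq:gap} for
all $K$-semistable $X\not\simeq\PP^n$ at all levels. Remark~\ref{rem:open}
describes the cases that remain.

Both proofs start from the jet inequality of \cite{LZ}: at a general point, the
average vanishing order of $H^0(X,-mK_X)$ is at most $mn$. For
Theorem~\ref{thm:rho} we use in addition that initial forms of high degree must
vanish to high order along the variety of minimal rational tangents. This leaves
fewer jets available, and we count them by means of the hypergeometric
distribution. Bounding sections through rational curves is a classical idea. It
was combined with minimal rational tangents by Hwang \cite{Hw03} in dimension
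four.

For Theorem~\ref{thm:K} we consider counterexamples with $m,n\to\infty$. The jet
inequality and Nadel vanishing force their generic infinitesimal Okounkov bodies
to be polytopes with a bounded number of facets. Lattice points and volume can
then be compared uniformly in $n$, which gives $(-K_X)^n\geq(2-o(1))n^n$. We
reach a contradiction by using the valuation that Li and Miao attach to a
minimal rational curve.

Section~\ref{sec:jets} contains the jet count and the proof of
Theorem~\ref{thm:rho}. Theorem~\ref{thm:K} is proved in Section~\ref{sec:K}.

\section{A jet bound from minimal rational tangents}\label{sec:jets}

We work over $\mathbb C$. Let $X$ be a Fano manifold of dimension $n\geq2$ and put
$H=-K_X$. We write $\NN=\ZZ_{\geq0}$, $|x|=\sum x_i$ for $x\in\RR^n_{\geq0}$, and
$t_+=\max(t,0)$.

Let $d$ be the least $H$-degree of a free rational curve on $X$, and fix an
irreducible component of the space of free rational curves of degree $d$. Its
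general member is immersed, with normal bundle
\begin{equation}\label{eq:normal}
 \mathcal O(1)^{\oplus(d-2)}\oplus\mathcal O^{\oplus r},\qquad r:=n+1-d
\end{equation}
\cite[IV.2]{Kol}. One has $2\leq d\leq n$ unless $X\simeq\PP^n$ \cite{CMS}. The
tangent directions of the members through a general point $p$ form the
\emph{variety of minimal rational tangents} $\mathcal C_p\subset\PP(T_pX)$. It is
projective of pure dimension $d-2$, and its normalization is smooth
\cite{Keb,HM}.

\begin{theorem}\label{thm:degree}
There is an absolute constant $\kappa<1$ such that, if $T_X$ is slope semistable
for some ample polarization and $\deg\mathcal C_p\geq3$, then
$h^0(X,mH)\leq\kappa B_{n,m}$ for every $m\geq1$.
\end{theorem}

Fix $m$ and a general point $p$. Let $V_j\subset\operatorname{Sym}^jT_p^*X$ be the
space of degree $j$ Taylor terms of those sections of $mH$ which vanish to order
at least $j$ at $p$. Put $b_j=\dim V_j$, so that $N:=h^0(X,mH)=\sum b_j$. If $T_X$
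is semistable for some polarization, then \cite[Lemma~2.3]{LZ} gives
\begin{equation}\label{eq:jet}
 \sum_j j\,b_j\leq mnN.
\end{equation}

We begin with the constraint imposed by the curves.

\begin{lemma}\label{lem:region}
If $\deg\mathcal C_p\geq3$, then $b_j\leq\#\{x\in R:|x|=j\}$ for all $j$, where
\[
 R:=\{x\in\NN^n:\ x_d\geq3(x_1+\dots+x_d-md)\}.
\]
\end{lemma}

\begin{proof}
We may assume $j>md$. Let $s$ have order $j$ at $p$, with initial form $s_j$. Let
$f:\PP^1\to X$ be a member of the family with $f(0)=p$ and $f'(0)=v\neq0$, and let
$i$ be the order of $s$ at a general point of $f(\PP^1)$. The derivatives of
order $i$ of $s$ define a nonzero section of
$f^*(\operatorname{Sym}^i\Omega_X^1\otimes\mathcal O(mH))$ that vanishes to order
at least $j-i$ at $0$. Since $f$ is free, this bundle is a sum of line bundles of
degree at most $md$. Hence $i\geq j-md$. For $|\alpha|<j-md$ we thus have
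$(\partial^\alpha s)\circ f=0$, and the lowest order term gives
$\partial^\alpha s_j(v)=0$. So all forms in $V_j$ have multiplicity at least
$j-md$ along $\mathcal C_p$.

Choose general linear coordinates $z'=(z_1,\dots,z_d)$ and
$z''=(z_{d+1},\dots,z_n)$. Projection to $z'$ maps $\mathcal C_p$ onto a reduced
hypersurface $\{G(z')=0\}$ of degree at least three. Scale $z''$ by $\epsilon$ and
let $\epsilon\to0$. In the Grassmannian, $V_j$ tends to a space of forms having
multiplicity at least $j-md$ along $\{G(z')=0,\ z''=0\}$. In such a form the
coefficient of $(z'')^\beta$ is divisible by $G^k$, where $k=(j-md-|\beta|)_+$.
It therefore lies in a space whose dimension is at most the number of monomials
in $z'$ of degree $j-|\beta|$ divisible by $z_d^{3k}$. Now sum over $\beta$.
\end{proof}

The count in $R$ requires two elementary lemmas. Put
\[
 M=m+1,\quad \bar m=m+\tfrac12,\quad q=\frac mM,\quad y=\frac1{2n+1},\quad
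 E_j=\binom{Mj}{j}.
\]
With this notation $MB_{n,m}=2\bar mE_n$.

\begin{lemma}\label{lem:binomial}
Let $d,r\geq1$ with $d+r=n+1$.
\begin{enumerate}
\item $2\bar mE_n/E_{n+1}\geq\frac2e(1+y)$.
\item If $m\geq2$, then $E_n/E_d\geq(2.7\,\bar m)^{r-1}\sqrt{d/n}$.
\item If $1\leq j\leq\min(d,r)$, then
\[
 \frac{E_dE_r}{E_{n+1}}\leq q^{-1/2}\varphi_j(y),\qquad
 \varphi_j(y):=\frac{j^je^{-j}}{j!}\Bigl(\frac{1+y}{1-(2j-1)y}\Bigr)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pairing the factors of the binomial coefficient gives
\[
 \frac{E_j}{M}=\frac{(j\bar m)^{j-1}}{(j-1)!}
 \prod_{1\leq i<j/2}\Bigl(1-\bar m^{-2}\bigl(\tfrac12-\tfrac ij\bigr)^2\Bigr).
\]
The product is nonincreasing in $j$. Hence
$E_{n+1}/E_n\leq\bar m(1+\frac1n)^n$, and we conclude by the classical inequality
$(1+\frac1n)^n<e\frac{2n+1}{2n+2}$.

(2) By Binet's formula, the remainder in Stirling's approximation of $\log x!$ is
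$\int_0^\infty e^{-t}\theta(t/x)\,dt/t$, where
$\theta(t)=\frac12\coth\frac t2-\frac1t$ is increasing. The remainder therefore
decreases with $x$. Since $e^{-at}+e^{-bt}>e^{-(a+b)t}$, it also follows that
\begin{equation}\label{eq:binet}
 x\longmapsto\sqrt x\binom{(a+b)x}{ax}\Bigl(\frac{a^ab^b}{(a+b)^{a+b}}\Bigr)^x
 \quad\text{is increasing for }a,b>0.
\end{equation}
Taking $(a,b)=(1,m)$ gives $E_n/E_d\geq(M^M/m^m)^{n-d}\sqrt{d/n}$. The function
$M^M/(m^m\bar m)$ increases with $m$ and equals $2.7$ at $m=2$.

(3) Put $\beta(j)=\binom{n+1}{j}j^j(n+1-j)^{n+1-j}/(n+1)^{n+1}$. By
\eqref{eq:binet} with $(a,b)=(d,r)$,
\[
 \frac{E_dE_r}{E_{n+1}}
 =\binom{n+1}{d}\binom{m(n+1)}{md}\Big/\binom{M(n+1)}{Md}\leq q^{-1/2}\beta(d).
\]
We have $\beta(d)=\beta(r)$ and
$\beta(i+1)/\beta(i)=(1+\frac1i)^i/(1+\frac1{n-i})^{n-i}$, so
$\beta(d)\leq\beta(j)$. As the Stirling remainder decreases,
$\beta(j)\leq\frac{j^je^{-j}}{j!}(\frac{n+1}{n+1-j})^{1/2}=\varphi_j(y)$.
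\end{proof}

Choose a uniformly random subset of $\{1,\dots,M(n+1)\}$ with $n+1$ elements, and
let $Z$ be the number of its elements that are at most $Md$. Then $\EE Z=d$ and
$p_0:=\Pr(Z=d)=E_dE_r/E_{n+1}$.

\begin{lemma}\label{lem:median}
One has $\Pr(Z\geq d)\leq\frac12+\vartheta p_0$ with $\vartheta=\frac23$. If $m=1$
or $d\leq r$, one may take $\vartheta=\frac12$.
\end{lemma}

\begin{proof}
Jogdeo and Samuels \cite{JS} proved that a binomial variable $S$ with integer
mean $k$ satisfies $\Pr(S\geq k)-\frac23\Pr(S=k)\leq\frac12$. Among sums $S$ of a
given number of independent Bernoulli variables with given total mean, any
expectation $\EE g(S)$ is maximized by an integer translate of a binomial
variable \cite[Corollary~2.1]{Hoe}. The hypergeometric variable $Z$ is such a sum
\cite{VM}, so the first assertion follows.

For the second we must show that $\Pr(Z>d)\leq\Pr(Z<d)$, which is the
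hypergeometric analogue of Simmons' inequality. For $m=1$ the law of $Z$ is
symmetric. Suppose $d\leq r$, and put $p_i=\Pr(Z=d+i)$. For $1\leq i\leq d$,
\[
 \frac{p_i/p_{-i}}{p_{i-1}/p_{1-i}}=\frac{f_i(md)f_i(r)}{f_i(d)f_i(mr)},
 \qquad f_i(x):=x(x+1)-i(i-1).
\]
On the right, numerator minus denominator is an affine function of $i(i-1)$ with
nonnegative slope. So $p_i/p_{-i}$, which equals $1$ at $i=0$, first decreases
and then increases, where either phase may be empty. Also $p_{-i}=0$ for $i>d$.
Hence there is $i_0\geq1$ with $(i-i_0)(p_i-p_{-i})\geq0$ for all $i\geq1$. Sum
these inequalities and use $\sum_{i\geq1}i(p_i-p_{-i})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Put $\gamma_l=\binom{Md-1-l}{d-1}/E_d$ for $0\leq l\leq md$, and $\gamma_l=0$ for
$l>md$. This sequence is nonincreasing and convex, with $\gamma_0=1/M$ and
$\sum\gamma_l=1$. Among the vectors $(x_1,\dots,x_d)$ allowed in $R$, exactly
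$E_d\gamma_l$ have sum $md-l$, for $l\geq0$, and exactly $E_d\gamma_{2i}$ have sum
$md+i$, for $i\geq1$.

If $r=1$, Lemma~\ref{lem:region} already gives
\[
 N\leq E_n\Bigl(1+\sum_{i\geq1}\gamma_{2i}\Bigr)\leq E_n\Bigl(1+\frac q2\Bigr)
 =\frac{3m+2}{4m+2}B_{n,m}\leq\frac56B_{n,m}.
\]
Assume $r\geq2$. For every real $T>mn$, \eqref{eq:jet} and
Lemma~\ref{lem:region} give
\begin{equation}\label{eq:Phi}
 (T-mn)N\leq\sum_j(T-j)b_j\leq\Phi(T):=\sum_{x\in R}(T-|x|)_+.
\end{equation}

\smallskip\noindent\emph{Case 1: $m=1$, or $d\leq r$, or $r\geq4$.}
Take $T=mn+M$. Summing over the last $r-1$ coordinates, we get
\[
 \Phi(T)=E_d\sum_{l\geq0}\gamma_l\binom{Mr+l}{r}
 +E_d\sum_{i=1}^{mr}\gamma_{2i}\binom{Mr-i}{r}.
\]
The number $E_d\gamma_l\binom{Mr+l}r$ counts the $(n+1)$-element subsets of
$\{1,\dots,M(n+1)\}$ whose $d$-th element is $Md-l$. So the first term is
$E_{n+1}\Pr(Z\geq d)$. In the second term, $\binom{Mr-i}r\leq q^iE_r$. Put
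$\tau=\sum_{i\geq1}\gamma_{2i}q^i$. Lemmas~\ref{lem:binomial} and
\ref{lem:median} yield
\begin{equation}\label{eq:ratio}
 \frac N{B_{n,m}}\leq\frac{\frac12+C\varphi_j(y)}{\frac2e(1+y)}
 \qquad\text{whenever }C\geq\frac{\vartheta+\tau}{\sqrt q}
 \text{ and }j\leq\min(d,r).
\end{equation}

We now find admissible values of $C$. If $d=2$, direct summation gives
\[
 \tau=q^{m+1}-\frac{q(1-q)}{1+q}\leq\frac{\sqrt q}e-\frac{1-\sqrt q}2,
\]
where we used $q^{m+1/2}<1/e$ and $q\geq\frac12$. So any $C\geq\frac12+\frac1e$ is
admissible. If $d\geq3$, put $h=1-1/d\geq\frac23$. Since
$\gamma_{l+1}\leq(1+h/m)^{-1}\gamma_l$, summing a geometric series gives
\[
 \tau\leq\frac q{2h+1+(h^2+2h)/m+h^2/m^2}\leq\frac{q^{7/4}}{2h+1}.
\]
The second step uses $h^2+2h\geq\frac34(2h+1)$ and $1+\frac3{4m}\geq q^{-3/4}$. For
$m=1$ the first step gives $\tau\leq\frac9{82}$, and
$\sqrt2(\frac12+\frac9{82})<0.868$. For $m\geq2$ it is enough to bound the convex
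function $\vartheta q^{-1/2}+q^{5/4}/(2h+1)$ at $q=\frac23$ and $q=1$. In the last
row below we use $h\geq\frac45$.
\[
\begin{array}{l|c|c|c|c|c|c}
 \text{range}&j&C&y_0&\frac12+C\varphi_j(0)&\frac12+C\varphi_j(y_0)
 &\frac2e(1+y_0)\\ \hline
 d=2\text{ or }m=1&2&0.868&1/7&<0.7350&<0.833&>0.840\\
 m\geq2,\ 3\leq d\leq r&3&0.930&1/11&<0.7090&<0.795&>0.802\\
 m\geq2,\ 4\leq r<d&4&1.052&1/17&<0.7060&<0.776&>0.779
\end{array}
\]
In each row $0<y\leq y_0$, and $\varphi_j$ is log-convex, hence convex, on
$[0,y_0]$. Since $2/e>0.7357$, comparison at the two endpoints shows that the
right side of \eqref{eq:ratio} is at most an absolute constant smaller than one.

\smallskip\noindent\emph{Case 2: $m\geq2$, $r\in\{2,3\}$ and $d>r$.}
Take $T=mn+\frac32\bar m$. Put $A=(r+\frac12)\bar m$ and $\psi(l)=(A+l)_+^r/r!$. By
Jensen's inequality on unit cubes, the sum over the last $r-1$ coordinates is at
most the integral over $[-\frac12,\infty)^{r-1}$. Hence
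\[
 \frac{\Phi(T)}{E_d}\leq\sum_{l\geq0}\gamma_l\psi(l)+\sum_{i\geq1}F(2i),
 \qquad F(l):=\gamma_l\psi(-l/2).
\]
The sequence $F$ is convex, being a product of nonnegative, nonincreasing, convex
sequences. Therefore
\[
 \sum_{i\geq1}F(2i)\leq\tfrac12\sum_{l\geq0}F(l)-\tfrac12F(0)-\tfrac14F(1).
\]
Here $MF(0)=\psi(0)$ and $F(1)/F(0)\geq q(1-\frac r{2A})\geq1-\frac3{2\bar m}$.
Moreover,
\[
 \psi(l)+\tfrac12\psi(-l/2)-\tfrac32\psi(0)\leq P_r(l):=
 \begin{cases}
 \frac34Al+\frac9{16}l^2,&r=2,\\[2pt]
 \frac38A^2l+\frac9{16}Al^2+\frac16l^3,&r=3.
 \end{cases}
\]
Since $\frac32M-\frac34+\frac3{8\bar m}\leq1.56\,\bar m$ for $m\geq2$, we obtain
\begin{equation}\label{eq:case2}
 M\Phi(T)/E_d\leq1.56\,\bar m\,\psi(0)+M\sum_l\gamma_lP_r(l).
\end{equation}
Put $g_j=\prod_{i=1}^j\frac d{d+i}$. The identity
$\sum_l\gamma_l\binom lj=\binom{Md}{d+j}/E_d$ shows that the first three moments
of $(\gamma_l)$ are
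\[
 mg_1,\qquad 2m\bar mg_2,\qquad m(6m^2+6m+1-1/d)g_3.
\]
Thus $M\sum\gamma_ll^j\leq j!\,g_j\bar m^{j+1}$ for $j=1,2,3$.

Let $u=\sqrt{d/n}$. If $r=2$, then $g_j\leq u^{2j}$ and $u^2\geq\frac34$. If $r=3$,
then $g_j\leq u^{2j-1}$ and $u^2\geq\frac23$. By Lemma~\ref{lem:binomial}(2),
\[
 M(T-mn)B_{n,m}/E_d\geq3\,(2.7)^{r-1}\bar m^{r+1}u.
\]
Together with \eqref{eq:Phi} and \eqref{eq:case2}, this gives
\[
 \frac N{B_{n,m}}\leq
 \begin{cases}
 (4.875+1.875u^2+1.125u^4)/(8.1u),&r=2,\\[2pt]
 (11.148+4.594u+3.938u^3+u^5)/(21.87u),&r=3.
 \end{cases}
\]
Both functions are convex in $u$, and both are smaller than $0.99$ at the two ends
of the relevant interval. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
If $\deg\mathcal C_p\geq3$, Theorem~\ref{thm:degree} gives strict inequality at
every level, and also $H^n\leq2\kappa n^n$. It remains to prove that
$\deg\mathcal C_p\leq2$ forces $X\simeq Q^n$.

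Suppose first that $\mathcal C_p$ has two components. Let $\mathcal H$ be the
smooth irreducible variety of free morphisms $\PP^1\to X$ in our family. Let
$\mathcal C\subset\PP(T_X)$ be the irreducible variety swept out by their tangent
directions. The normalization of $X$ in the algebraic closure of $\mathbb C(X)$ in
$\mathbb C(\mathcal C)$ is a double cover $X'\to X$. The evaluation map
$\mathcal H\times\PP^1\to X$ is smooth, and it factors through $X'$ by normality.
So $X'\to X$ has a local analytic section at every point of every curve in the
family. A normal double cover is \'etale over such a point. The branch divisor is
thus disjoint from the curves. It is nonempty because $X$ is simply connected,
and it is ample because $X$ has Picard number one. This is a contradiction.

Hence $\mathcal C_p$ is irreducible. It is a linear space, or a
positive-dimensional quadric hypersurface in its linear span $\PP(W_p)$. An
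irreducible quadric is normal, so in the second case $\mathcal C_p$ is smooth. In
both cases the tangent lines of $\mathcal C_p$ span $\bigwedge^2W_p$; for a quadric
one sees this on plane sections. By the results of Hwang and Mok in
\cite[Section~2]{Hw01}, this makes the distribution $W$ integrable, and in Picard
number one an integrable $W$ equals $T_X$. The linear case then gives $d=n+1$ and
$X\simeq\PP^n$, which is excluded. So $\mathcal C_p$ is a smooth quadric
hypersurface in $\PP(T_pX)$. By Mok's recognition theorem \cite{Mok}, a Fano
manifold of Picard number one with this property is $Q^n$.
\end{proof}

\section{A dimension-free threshold from $K$-semistability}\label{sec:K}

Fix a point $p\in X$, a regular system of parameters $z$ at $p$, and a monomial
order on $\NN^n$. For a nonzero section $s$, let $\nu(s)$ be the least exponent in
its Taylor series. Put
\[
 \Gamma_m=\nu\bigl(H^0(X,mH)\setminus\{0\}\bigr),\qquad
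 \Delta=\overline{\textstyle\bigcup_{m\geq1}\frac1m\Gamma_m}.
\]
Then $\#\Gamma_m=h^0(X,mH)$, and the Okounkov body $\Delta$ is a convex body of
volume $H^n/n!$ \cite{KK}. In particular the sets $\frac1m\Gamma_m$ equidistribute
in $\Delta$. We write $\Delta^\circ$ for its interior and $\one=(1,\dots,1)$.

The next lemma combines two familiar arguments. One is the lifting of jets by
Nadel vanishing; see \cite{KL} for its use with Okounkov bodies. The other is
Thurston's argument on integral norms \cite{Thu}. For multiplier ideals we refer
to \cite[Chapter~9]{Laz}.

\begin{lemma}\label{lem:integral}
If $\one\in\Delta^\circ$, then $\Delta$ is defined by finitely many inequalities
$\langle w,x-\one\rangle\leq1$ with $w\in\ZZ^n$.
\end{lemma}

\begin{proof}
We first show that, for $m\geq0$ and $u\in\ZZ^n$,
\begin{equation}\label{eq:adjoint}
 u+\one\in(m+1)\Delta^\circ\quad\Longrightarrow\quad u\in\Gamma_m.
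\end{equation}
Such a $u$ lies in $\NN^n$. Choose a rational $c<m+1$ with
$u+\one\in c\Delta^\circ$. Multiplying suitable sections, we find $k$ and
$s\in H^0(X,kcH)$ with $\nu(s)=k(u+\one)$. Take a basis $(t_a)_{a\in\Gamma_m}$ of
$H^0(X,mH)$ with $\nu(t_a)=a$. Choose weights $\xi\in\ZZ_{>0}^n$ such that the part
of lowest $\xi$-weight of $s$, and of each $t_a$, is its leading term. The lowest
part of any section of $mH$ is then a combination of the $z^a$ with
$a\in\Gamma_m$.

Choose small rational numbers $\delta,\epsilon>0$ with
$\epsilon\langle\xi,u+\one\rangle<\delta$. Put
$D=\frac{1-\epsilon}k\operatorname{div}(s)$, $\mathcal J=\mathcal J(D)$ and
$\mathcal J'=\mathcal J(D;\mathfrak m_p^\delta)$. The quotient
$\mathcal J/\mathcal J'$ is supported at $p$. Since $\delta$ is small, Nadel
vanishing gives $H^1(X,\mathcal O(mH)\otimes\mathcal J')=0$. So every element of
$\mathcal J_p$ agrees modulo $\mathcal J'_p$ with a section of $mH$. Elements of
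$\mathcal J'_p$ have weight greater than
$(1-\epsilon)\langle\xi,u+\one\rangle+\delta-|\xi|>\langle\xi,u\rangle$. It is
therefore enough to find an analytic germ $g\in\mathcal J_p$ with lowest part
$z^u$.

Let $S(z,\tau)=\tau^{-k\langle\xi,u+\one\rangle}s(\tau^\xi z)$, where
$\tau^\xi z=(\tau^{\xi_i}z_i)_i$. This function is holomorphic, and $S(z,0)$ is a
nonzero constant times $z^{k(u+\one)}$. So $|z^u|^2|S(z,0)|^{-2(1-\epsilon)/k}$ is
locally integrable. By the Ohsawa--Takegoshi theorem, $z^u$ extends to a germ
$G(z,\tau)$ for which $|G|^2|S|^{-2(1-\epsilon)/k}$ is integrable. The circle action
with weights $(\xi,-1)$ preserves $|S|$, so we may replace $G$ by its Fourier
component of weight $\langle\xi,u\rangle$. Then
$G=\tau^{-\langle\xi,u\rangle}g(\tau^\xi z)$ for a germ $g$ with lowest part $z^u$,
and Fubini's theorem gives $g\in\mathcal J_p$. This proves \eqref{eq:adjoint}.

Let $\phi$ be the gauge function of $\Delta-\one$. For $v\in\ZZ^n$, apply
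\eqref{eq:adjoint} with $m=\lfloor\phi(v)\rfloor$ and $u=v+m\one$. We get
$u\in m\Delta$, that is, $\phi(v)\leq m$. Thus $\phi$ is integer valued on $\ZZ^n$.

The directional derivative $x\mapsto\lim_{k\to\infty}(\phi(kv+x)-k\phi(v))$ is again
sublinear and integer valued on $\ZZ^n$. It is at most $\phi$, is linear on
$\RR v$, and agrees with $\phi$ at $v$. Repeating this operation along the
coordinate vectors produces $w\in\ZZ^n$ with $\langle w,\cdot\rangle\leq\phi$ and
$\langle w,v\rangle=\phi(v)$. Only finitely many integral linear forms lie below
$\phi$, and by homogeneity and continuity $\phi$ is their maximum.
\end{proof}

We shall use some standard properties of a log-concave real random variable
$\zeta$ with mean zero and variance $\sigma^2>0$; see \cite[Section~5]{LV}. Its
distribution function is log-concave. It satisfies Gr\"unbaum's inequality
$\Pr(\zeta\leq0)\geq1/e$. Its density is at most $1/\sigma$, and $\zeta/\sigma$ has
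uniformly exponential tails. A linear form on a convex body, with the uniform
measure, is log-concave.

\begin{lemma}\label{lem:halfspace}
Let $\omega(t)=(1-\frac45t)_+e^t$. Let $\lambda\geq0$, and let $\zeta$ be
log-concave with mean zero, where $\lambda$ and $\zeta$ are not both zero. Then
\[
 \int_\RR\omega(t)\Pr(\lambda t\leq\zeta)\,dt<1.96.
\]
\end{lemma}

\begin{proof}
Put $T=\frac54$. If $\zeta=0$, the integral is $1.8$. If $\lambda=0$, it is at most
$(1-1/e)e^T/T<1.8$. Otherwise we may assume $\lambda=1$.

Let $F$ be the distribution function of $\zeta$. For $a>0$, the distribution
function $F_a(t)=\min(1,e^{t/a-1})$ also has mean zero. Choose $a$ so that $F-F_a$
has integral zero on $(-\infty,0]$, and hence also on $[0,\infty)$. By
log-concavity and Gr\"unbaum's inequality, $F\geq F_a$ on an interval containing
$0$, and $F\leq F_a$ outside it.

Let $\bar\omega$ equal $\omega(\frac14)=\max\omega$ on $[0,\frac14]$, and $\omega$
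elsewhere. It is nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$,
so $\int\bar\omega\,(F-F_a)\geq0$. Since $\int(\bar\omega-\omega)<0.01$, it suffices
to show that $J(a):=\int\omega\,(1-F_a)<1.95$. For $a\geq T$, with $c=T(1+1/a)$,
\[
 J(a)=\frac{e^T}T-\frac{Te^{c-1}}{c^2}\leq\frac{e^T}T-\frac{eT}4<1.95.
\]
For $a\leq T$ we have $J(a)\leq J(T)$, because
\[
 J(a)=\frac{e^a((T+1)(1+a)-a^2)}{T(1+a)^2},\qquad
 J'(a)=\frac{ae^a(T-1+Ta-a^2)}{T(1+a)^3}\geq0.\qedhere
\]
\end{proof}

The following lemma passes from a single level to the volume. No relation between
the growth rates of $m$ and $n$ is assumed. We omit the index of the sequence.

\begin{lemma}\label{lem:transfer}
Consider a sequence of Fano $n$-folds $X$ with slope semistable tangent bundle and
of integers $m$, with $n\to\infty$ and $m\to\infty$. If $h^0(X,mH)\geq B_{n,m}$
throughout, then $\liminf H^n/n^n\geq2$.
\end{lemma}

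\begin{proof}
\emph{Step 1: the generic body.}
Take $p$ very general, and make a very general linear change of the parameters
$z$. Order exponents first by degree and then lexicographically. We claim that,
for every $k$,
\begin{equation}\label{eq:borel}
 a\in\Gamma_k,\ a_i>0\quad\Longrightarrow\quad
 a-e_i\in\Gamma_k\ \text{ and }\ a-e_i+e_j\in\Gamma_k\text{ for }j>i.
\end{equation}
The second property is Galligo's theorem on generic initial spaces
\cite[\S15.9]{Eis}. For the first, note that the spaces of sections of order at
least $|a|$ at $x$ form a vector bundle for $x$ near $p$. So a section $s$ with
$\nu(s)=a$ extends to a family
$s_x(z)=\sum_{|\alpha|\geq|a|}c_\alpha(x)(z-x)^\alpha$ of global sections. Its
derivative in $x_i$ at $p$ has leading exponent $a-e_i$.

For $t\in\frac1m\ZZ$ with $t\geq-n$, let $\pi(t)$ be the proportion of the vectors
$a\in\NN^n$ with $|a|=m(n+t)$ that belong to $\Gamma_m$. The total number of these
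vectors is $\rho(t)\binom{mn+n-1}{n-1}$, where
\[
 \rho(t)=\prod_{i=1}^{n-1}\Bigl(1+\frac{mt}{mn+i}\Bigr).
\]
We have $\rho(t)\to e^t$ locally uniformly, and $\rho(t)\leq e^{t/3}$ for $t\leq0$.
The hypothesis and \eqref{eq:jet} give
\begin{equation}\label{eq:two}
 \frac1m\sum_t\pi(t)\rho(t)\geq2,\qquad\sum_tt\,\pi(t)\rho(t)\leq0.
\end{equation}

Let $\theta$ be uniform on the simplex $\{\theta\in\RR^n_{\geq0}:|\theta|=1\}$, and
put $x_t=(n+t)\theta$. Given $\theta$, let $a_t$ be multinomial with $m(n+t)$ trials
and probabilities $\theta$. By Dirichlet's integral, $a_t$ is uniform on
$\{a\in\NN^n:|a|=m(n+t)\}$. Hence $\pi(t)\leq\Pr(a_t/m\in\Delta)$.

Write a vector $w\in\RR^n$ as $\bar w\one+v$ with $v\perp\one$, and let $\|v\|$ be
the Euclidean norm. Then $\zeta_w:=n\langle v,\theta\rangle$ is log-concave with mean
zero and variance $\frac n{n+1}\|v\|^2$, and
\begin{equation}\label{eq:coupling}
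 \langle w,x_t-\one\rangle=\bar wt+\Bigl(1+\frac tn\Bigr)\zeta_w,\qquad
 \EE\Bigl\langle w,\frac{a_t}m-x_t\Bigr\rangle^2\leq\frac{n+t}{mn}\|v\|^2.
\end{equation}

\smallskip\noindent\emph{Step 2: the number of facets is bounded.}
We claim that there is a constant $C$ such that, far enough along the sequence,
\begin{equation}\label{eq:bounded}
 w\in\RR^n_{\geq0}\ \text{ and }\ \langle w,x-\one\rangle\leq1\text{ on }\Delta
 \quad\Longrightarrow\quad\bar w+\|v\|\leq C.
\end{equation}
Otherwise there are such vectors with $L:=\bar w+\|v\|\to\infty$ along a
subsequence. We may assume that $\bar w/L\to\lambda$, and that $-\zeta_w/L$ converges
in law to a log-concave $\zeta$ with mean zero and variance $(1-\lambda)^2$. By
\eqref{eq:coupling}, $\limsup\pi(t')\leq\Pr(\lambda t\leq\zeta)$ whenever $t'\to t$.
Now \eqref{eq:two} and Fatou's lemma give
\[
 2\leq\limsup\frac1m\sum_t\bigl(1-\tfrac45t\bigr)_+\pi(t)\rho(t)
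 \leq\int\omega(t)\Pr(\lambda t\leq\zeta)\,dt,
\]
contradicting Lemma~\ref{lem:halfspace}.

By \eqref{eq:borel}, $\Delta$ is stable under decreasing coordinates within
$\RR^n_{\geq0}$. If $\one\notin\Delta^\circ$, there is therefore a nonzero $w\geq0$
with $\langle w,x-\one\rangle\leq0$ on $\Delta$, and large multiples of $w$ violate
\eqref{eq:bounded}. So $\one\in\Delta^\circ$, and Lemma~\ref{lem:integral} applies.

Consider a facet $\langle w,x-\one\rangle=1$ of $\Delta$ that is not contained in a
coordinate hyperplane. It contains a point with positive coordinates, so
\eqref{eq:borel} gives $w_1\geq\dots\geq w_n\geq0$. The $w_i$ are integers, and
they are at most $C$ by \eqref{eq:bounded}. At most $4C^2$ of them differ from the
integer nearest to $\bar w$. By monotonicity, these occupy the first and last
positions. So the number of possible $w$ is bounded in terms of $C$ alone.

\smallskip\noindent\emph{Step 3: from lattice points to volume.}
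For each of these facets, either $v=0$ or $\frac12\leq\|v\|\leq C$. In the first
case $\langle w,a_t/m\rangle=\langle w,x_t\rangle$. In the second case, for bounded
$t$, the difference tends to zero in $L^2$ by \eqref{eq:coupling}, while
$\langle w,x_t\rangle$ has bounded density. Summing over the facets, we get
\[
 \pi(t)\leq\Pr(x_t\in\Delta)+o(1),
\]
uniformly for bounded $t$. On the other hand,
\[
 \frac{H^n}{n^n}=\int_{-n}^\infty\Bigl(1+\frac tn\Bigr)^{n-1}\Pr(x_t\in\Delta)\,dt,
\]
and $\Pr(x_t\in\Delta)$ is nonincreasing in $t$. For each fixed $L$ it follows that
\[
 \frac{H^n}{n^n}\geq\frac1m\sum_{|t|\leq L}\pi(t)\rho(t)-o(1).
\]
The second inequality in \eqref{eq:two} and the bound $\rho(t)\leq e^{t/3}$ for
$t\leq0$ show that $\frac1m\sum|t|\pi(t)\rho(t)$ is bounded. So the omitted terms
contribute $O(1/L)$. Use the first inequality in \eqref{eq:two} and let
$L\to\infty$.
\end{proof}

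We next express the valuation of Li and Miao \cite[Section~4]{LM} in terms of a
second Okounkov body. Write points of $\RR^n$ as
$(a,b,c)\in\RR\times\RR^{d-2}\times\RR^r$, and put $Y=\frac12(d-2-|b|)$.

\begin{lemma}\label{lem:curve}
Let $X\not\simeq\PP^n$ be $K$-semistable. For a suitable point, system of
parameters and monomial order,
\[
 \Delta\subset\{a+|b|\leq d\}\qquad\text{and}\qquad
 \vol\Delta\leq\int_\Delta(r+1+Y-|c|).
\]
\end{lemma}

\begin{proof}
Let $f:\PP^1\to X$ be a general member of our family, and fix a splitting
\eqref{eq:normal}. Along each local branch choose coordinates $(u,z)$ such that the
branch is $\{z=0\}$ and the $dz_i$ generate the summands of the conormal bundle.
Order the monomials $u^az^{(b,c)}$ first by $|b|+2|c|$, then by $|b|+|c|$, then
lexicographically in $(b,c)$, and finally by $a$. Define $\Delta$ using algebraic
coordinates of this kind at a smooth point of $f(\PP^1)$.

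Two such coordinate systems are related by $u'=g(u)+O(z)$ and
$z_i'=g_i(u)z_i+O(z^2)$. The error terms only produce larger monomials in $z$. So
the least $z$-exponent $(b,c)$ of a section of $mH$ is the same in all charts. Its
coefficient is a nonzero section of $\mathcal O_{\PP^1}(md-|b|)$, which gives
$a+|b|\leq md$.

The quantity $|b|+2|c|$, evaluated at $\nu(s)$, is the value on $s$ of a monomial
valuation along the curve. This valuation has log discrepancy $d-2+2r$. By
equidistribution, its expected vanishing order is the mean of $|b|+2|c|$ over
$\Delta$. By the valuative criterion \cite{Fuj19,Li17}, this mean is at most
$d-2+2r$, which is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Suppose that no $m_0$ exists. Then there is a sequence of $K$-semistable Fano
$n$-folds $X$, different from $\PP^n$, $Q^n$ and $\PP^1\times\PP^{n-1}$, with
$h^0(X,mH)\geq B_{n,m}$ and $m\to\infty$. By \cite[Theorem~1.1]{LM},
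\begin{equation}\label{eq:strict}
 H^n<2n^n.
\end{equation}
In each dimension there are only finitely many anticanonical Hilbert polynomials
\cite{KMM}, so \eqref{eq:strict} forces $n\to\infty$. The tangent bundles are
semistable \cite[Theorem~1.3]{Li21}, and Lemma~\ref{lem:transfer} gives
\begin{equation}\label{eq:limit}
 H^n/n^n\to2,\qquad\text{that is,}\qquad H^n/(n+1)^n\to2/e>0.735.
\end{equation}
After passing to a subsequence, we are in one of three cases.

\smallskip\noindent\emph{Case 1: $d=n$.}
By Theorem~\ref{thm:rho}, $X$ has Picard number at least two. By \cite{CD}, it is
then the blowup of $\PP^n$ along a smooth subvariety
$\{x_0=G(x_1,\dots,x_n)=0\}$. Thus $H^0(X,mH)$ is the part of degree $m(n+1)$ of the
ideal $(x_0,G)^m$. Let $\delta=\deg G$. Expanding in powers of $x_0$ gives
\[
 h^0(X,mH)=\binom{mn+n}n+\sum_{l=1}^m
 h^0\bigl(\PP^{n-1},\mathcal O(mn-(\delta-1)l)\bigr).
\]
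If $\delta\geq2$, this is less than $B_{n,m}$. If $\delta=1$, it equals $B_{n,m}$ for
all $m$, contrary to \eqref{eq:strict}.

\smallskip\noindent\emph{Case 2: $3\leq d\leq n-1$.}
We check that the estimate of \cite{LM} stays away from $2n^n$. Put $k=d-1$, so
that $k,r\geq2$ and $k+r=n$. Let $\epsilon_j=(j+1)^je^{-j}/j!$. This sequence
decreases and is asymptotic to $e/\sqrt{2\pi j}$. Moreover $\epsilon_2<0.61$,
$\epsilon_3<0.54$ and $\epsilon_4<0.48$. Integrating $(r+1+Y-|c|)_+$ over $c$ in
Lemma~\ref{lem:curve} gives
\[
 \frac{H^n}{(n+1)^n}\leq\frac{\epsilon_k\epsilon_r}{\epsilon_n}\,I,\qquad
 I:=\EE\Bigl(1+\frac Y{r+1}\Bigr)^{r+1}\leq\EE e^Y,
\]
where $(a,b)$ is uniform on the simplex $a+|b|\leq d$.

Let $\eta_1,\eta_2,\dots$ be independent exponential variables of mean one. Then
$2Y+2$ has the law of $d(\eta_1+\eta_2)/(\eta_1+\dots+\eta_d)$. This is the
conditional expectation of $\eta_1+\eta_2$ given the ratios of
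$\eta_1,\dots,\eta_d$. By Jensen's inequality, replacing $Y$ by
$\frac12(\eta_1+\eta_2)-1$ can only increase $I$ and $\EE e^Y$. The first four
moments of this last variable are $0,\frac12,\frac12,\frac32$. Hence
\[
 I\leq4/e\ \text{ always},\qquad I\leq32/27\ \text{ if }r=2,\qquad
 I<1.23\ \text{ if }r=3.
\]
If $k\leq3$, then $|Y|\leq1$ and $\EE Y=0$, so
$I\leq1+\EE Y^2=1+\frac{d-2}{2(d+1)}\leq1.2$.

Pass to a subsequence on which $j=\min(k,r)$ is constant or tends to infinity. Then
$\epsilon_k\epsilon_r/\epsilon_n$ tends to $\epsilon_j$ or to $0$, respectively.
Therefore
\[
 \limsup\frac{H^n}{(n+1)^n}\leq
 \max\bigl(0.61\cdot1.2,\ 0.54\cdot1.23,\ 0.48\cdot4/e\bigr)=0.732,
\]
contrary to \eqref{eq:limit}.

\smallskip\noindent\emph{Case 3: $d=2$.}
Let $\Delta$ be as in Lemma~\ref{lem:curve}. The prism
\[
 \Pi=[0,2]\times\{c\in\RR_{\geq0}^{n-1}:|c|\leq n\}
\]
has centroid $\one$ and volume $2n^n/n!$. Put $c_n=n-|c|$. Lemma~\ref{lem:curve}
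gives
\[
 \vol\Delta\leq\int_\Delta c_n\leq\vol\Pi-\int_{\Pi\setminus\Delta}c_n.
\]
Under the uniform measure on $\Pi$, any fixed number of the variables
$c_1,\dots,c_n$ converge in law to independent exponentials. In particular
\eqref{eq:limit} implies
\begin{equation}\label{eq:fill}
 \vol(\Pi\setminus\Delta)=o(\vol\Pi).
\end{equation}
By Gr\"unbaum's inequality, $\one\in\Delta^\circ$ far enough along the sequence. By
\eqref{eq:strict}, $\Pi\not\subset\Delta$. So Lemma~\ref{lem:integral} provides a
function
\[
 \ell=v_0(a-1)+\sum_{i=1}^nv_i(c_i-1),\qquad v_i\in\ZZ,
\]
with $\ell\leq1$ on $\Delta$ and $\max_\Pi\ell>1$. On $\Pi$ we have
$\Pr(\ell>1)\to0$ by \eqref{eq:fill}. Since $\ell$ is log-concave with mean zero,
its variance must stay bounded. This variance is
\[
 \frac{v_0^2}3+\frac n{n+1}\sum_{i=1}^n(v_i-\bar v)^2,
\]
where $\bar v$ is the mean of $v_1,\dots,v_n$.

Subtracting the integer nearest to $\bar v$ from $v_1,\dots,v_n$ does not change
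$\ell$, and makes $\sum v_i^2$ bounded. After a permutation and passage to a
subsequence, $v_0$ and the nonzero $v_i$ are independent of $n$. Then $\ell$
converges in law to
\[
 \ell_\infty=v_0(a-1)+\sum_{i\geq1}v_i(\eta_i-1).
\]
If $v_i>0$ for some $i\geq1$, then $\ell_\infty$ is unbounded above. Otherwise its
essential supremum is $\sum_{i\geq0}|v_i|\geq\max_\Pi\ell>1$. In both cases
$\Pr(\ell_\infty>1)>0$, which contradicts $\Pr(\ell>1)\to0$.

Thus $m_0$ exists. Finally, $Q^n$ and $\PP^1\times\PP^{n-1}$ attain equality at
every level.
\end{proof}

\begin{remark}\label{rem:open}
We expect that Theorem~\ref{thm:K} holds with $m_0=1$, but our compactness argument
gives no value for $m_0$. By the results above, a $K$-semistable counterexample
$X\not\simeq\PP^n$ to \eqref{eq:gap} would have $m<m_0$, Picard number at least two,
$d\leq n-1$ and $\deg\mathcal C_p\leq2$.
\end{remark}

\end{document}
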